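\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\epi}{epi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Extending continuous quasiconvex functions]{Extending continuous
quasiconvex functions from subspaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 26B25, 46A55; Secondary 52A41}
\keywords{quasiconvex function, extension, convex majorant, Minkowski gauge}

\begin{abstract}
Consider a topological vector space $X$, a subspace $Y$, and an open convex
set $A$ with $A\cap Y\ne\emptyset$. De Bernardi and Vesel\'y proved that if all
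continuous quasiconvex functions extend from $A\cap Y$ to $A$ within their
class, then so do all continuous convex functions. They also proved the
converse when $A\cap Y$ is the zero set of a nonnegative continuous convex
function on $A$.

We give short, self-contained proofs of both results under the original
hypotheses. The main step is an explicit formula for the extension, whose
continuity follows from one strict inequality.
\end{abstract}

\maketitle

\section{Introduction}

A real function on a convex set is {\em quasiconvex} when each of its
sub-level sets is convex. This note compares the problem of extending such
functions from a subspace with the same problem for convex functions. The
following notation and terminology, taken from \cite{DV}, will be in force
throughout.

\begin{quote}
$X$ is a topological vector space, $Y$ is a subspace of $X$, and $A$ is an open
convex subset of $X$ with $A\cap Y\neq\emptyset$. Property $(CE)$ means that
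each continuous convex function on $A\cap Y$ is the restriction of a continuous
convex function on $A$. Property $(QE)$ is the same statement with
``quasiconvex'' in place of ``convex''.
\end{quote}

For $(CE)$, characterizations and sufficient conditions were found by Borwein,
Montesinos and Vanderwerff \cite{BMV}, by Vesel\'y and Zaj\'\i\v{c}ek \cite{VZ},
and by De Bernardi and Vesel\'y \cite{DV1,DV2}. De Bernardi \cite{D} established
$(QE)$ in essentially finite-dimensional situations. The two properties were
then linked by the following theorem of De Bernardi and Vesel\'y
\cite[Theorems~4.1 and~4.4]{DV}.

\smallskip
\noindent
{\em Property $(QE)$ implies $(CE)$. Conversely, $(CE)$ implies $(QE)$ provided
that $A\cap Y=d^{-1}(0)$ for some continuous convex $d\colon A\to[0,\infty)$.}
\smallskip

The converse is the substantial part, and the only earlier proof known to us is
the one in \cite{DV}. It first translates both properties into statements about
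families of open convex sets, using \cite[Theorem~2.6]{DV1} for $(CE)$. The
sub-level sets of the extension are then built by interpolating between
consecutive integer levels, with one construction for the high levels and an
induction for the low ones. Continuity requires the closure of each of these
sets to lie in all later ones, and this is checked by a separate lemma on
closures of convex hulls \cite[Lemma~4.2]{DV}.

Our proof needs neither the two characterizations, nor the interpolation, nor
the induction, nor the closure lemma. After recalling standard facts in
Section~\ref{S:prelim}, we show in Section~\ref{S:major} that a continuous
quasiconvex function $f$ has a continuous convex majorant $h$. Both implications
are derived from this in Section~\ref{S:rel}. For the harder one, suppose that
$f(0)<0=h(0)$, extend $h$ to $A$ by $(CE)$, and let $p_t$ be the Minkowski gauge
of the convex hull of the strict sub-level sets of $f$ and $h$ at level $t>0$.
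Then
$$
F(x)=\inf\bigl\{t>0:\ p_t(x)+d(x)/t<1\bigr\}
$$
extends $\max\{f,0\}$. The term $d(x)/t$ changes nothing on $Y$. Off $Y$, it
makes the sum strictly decreasing in $t$, and this makes $F$ continuous. The
general case follows by taking a supremum of truncations of such functions.
Section~\ref{S:appl} states the outcome for normed spaces.

The new ingredients are the term $d/t$ and the reduction to $\max\{f,0\}$. Convex
hulls of this kind are already used in \cite{VZ,DV1,DV}, and it is standard to
describe a quasiconvex function by a monotone family of convex functions (see
\cite[\S3.4.5]{BoVa}). Other borrowed ideas are credited where they occur.

\section{Preliminaries}\label{S:prelim}

Topological vector spaces (t.v.s.) are real, and need not be Hausdorff or
locally convex. We write $\N=\{1,2,\dots\}$ and $f^+=\max\{f,0\}$. The sub-level
sets $[f<t]$ and $[f\le t]$ are taken in the domain of $f$, and
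$\epi f=\{(x,r): f(x)\le r\}$. Quasiconvexity is preserved by finite-valued
suprema and by composition on the left with a nondecreasing function.

We use two textbook facts. First, a real convex function on an open convex set
is continuous if it is locally bounded above. Second, if $V$ is a convex
neighborhood of $0$ in a t.v.s., its {\em gauge}
$p(x)=\inf\{\lambda>0: x\in\lambda V\}$ is finite, sublinear and continuous, and
$[p<1]$ is the interior of $V$. A larger set has a smaller gauge.

The first observation is a special case of \cite[Lemma~1.1]{DV1}.

\begin{observation}\label{O:hull}
If $C\subset Y$ and $U\subset X$ are nonempty convex sets with
$U\cap Y\subset C$, then $\conv(C\cup U)\cap Y=C$.
\end{observation}

\begin{proof}
Let $y=(1-\lambda)c+\lambda u\in Y$, where $c\in C$, $u\in U$ and
$\lambda\in[0,1]$. Either $\lambda=0$, or $u\in U\cap Y\subset C$. In both cases
$y\in C$.
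\end{proof}

\begin{observation}\label{O:sup}
If $u_n\ge0$ $(n\in\N)$ are continuous quasiconvex functions on a convex set,
then $\sup_n\min\{u_n,1/n\}$ is continuous and quasiconvex.
\end{observation}

\begin{proof}
Each term is continuous and quasiconvex, and the maximum of the first $N$ terms
differs from the supremum by at most $1/N$.
\end{proof}

\section{Convex majorants of quasiconvex functions}\label{S:major}

The series below is a variant of the one in the proof of \cite[Theorem~4.3]{VZ},
with gauges in place of distances; compare also \cite[Theorem~2.6]{DV1}.

\begin{lemma}\label{L:major}
Let $f$ be a continuous quasiconvex function on an open convex neighborhood $E$
of $0$ in a t.v.s., with $f(0)<0$. Then there is a continuous convex
$h\colon E\to\R$ such that $h\ge f$ and $h(0)=0$.
\end{lemma}

\begin{proof}
For $n\in\N$, let $q_n$ be the gauge of $[f<n-1]$, so that
$q_1\ge q_2\ge\cdots$. Put
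$$
h(x):=\sum_{n=1}^\infty\bigl((n+1)q_n(x)-n\bigr)^+\qquad(x\in E).
$$
Given $x\in E$, take the least $m\in\N$ with $f(x)<m-1$, and choose $r$ with
$q_m(x)<r<1$. On the neighborhood $[q_m<r]$ of $x$, all terms with $n\ge m$ and
$n/(n+1)\ge r$ vanish. The sum is thus locally finite, so $h$ is finite,
continuous and convex. For $n<m$ we have $q_n(x)\ge1$, so the $n$-th term is at
least $1$. Hence $h(x)\ge m-1>f(x)$. Clearly $h(0)=0$.
\end{proof}

\section{Relationship between the two extension properties}\label{S:rel}

Translating $A$ by a vector of $Y$ affects none of our hypotheses or
conclusions, so any chosen point of $A\cap Y$ may be taken as the origin.

We begin with the easier implication, which is not used in the proof of the
converse. It combines Lemma~\ref{L:major} with the known principle that a convex
function extends once it has a continuous convex majorant on the larger domain
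(cf.\ \cite[Lemma~4.7]{BMV}); we include the argument. The use of a logarithm
for the second assertion comes from \cite{DV}.

\begin{theorem}\label{T:QC}
Property $(QE)$ implies $(CE)$. If $\{0\}$ is a countable intersection of open
convex subsets of $X$, then $(QE)$ also implies that $Y$ is closed.
\end{theorem}

\begin{proof}
Let $f$ be continuous and convex on $A\cap Y$. After translating and subtracting
a constant, $0\in A$ and $f(0)<0$. Lemma~\ref{L:major}, applied to a continuous
quasiconvex extension of $f$, gives a continuous convex $h\colon A\to\R$ with
$h\ge f$ on $A\cap Y$. Put
$$
K:=\conv(\epi f\cup\epi h),\qquad F(x):=\inf\{r:(x,r)\in K\}\quad(x\in A).
$$
By Observation~\ref{O:hull} in $X\times\R$, we have $K\cap(Y\times\R)=\epi f$,
so $F$ extends $f$. Given $x\in A$, choose $\epsilon>0$ with $-\epsilon x\in A$.
For $(x,r)\in K$, the segment from $(x,r)$ to $(-\epsilon x,h(-\epsilon x))$
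lies in $K$, whence $\epsilon r+h(-\epsilon x)\ge(1+\epsilon)f(0)$. Thus
$-\infty<F\le h$. So $F$ is a real convex function, locally bounded above, and
therefore continuous.

Now let $\{0\}=\bigcap_n V_n$ with $V_n$ open and convex, and let $u_n$ be the
gauge of $V_n$. The function $\delta:=\sup_n\min\{u_n,1/n\}$ vanishes exactly at
$0$, and it is continuous and quasiconvex by Observation~\ref{O:sup}. Suppose
there is $z\in\overline Y\setminus Y$. Since $0\in A$, we may rescale $z$ so that
$z\in A$; then $z\in\overline{A\cap Y}$ because $A$ is open. The continuous
quasiconvex function $y\mapsto\log\delta(y-z)$ on $A\cap Y$ tends to $-\infty$
as $y\to z$, contrary to $(QE)$.
\end{proof}

We turn to the converse. Its main step is the following lemma.

\begin{lemma}\label{L:main}
Suppose that $(CE)$ holds and that $A\cap Y=d^{-1}(0)$ for a continuous convex
$d\colon A\to[0,\infty)$. If a continuous quasiconvex function $f$ on $A\cap Y$
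takes a negative value, then $f^+$ has a continuous quasiconvex extension
$F\colon A\to[0,\infty)$.
\end{lemma}

\begin{proof}
Translate so that $0\in A$ and $f(0)<0$. By Lemma~\ref{L:major} (in $Y$) and
$(CE)$, there is a continuous convex $h\colon A\to\R$ with $h(0)=0$ and $h\ge f$
on $A\cap Y$. For $t>0$, let $p_t$ be the gauge of
$$
D_t:=\conv\bigl([f<t]\cup[h<t]\bigr),
$$
which is a convex neighborhood of $0$ in $X$. By Observation~\ref{O:hull},
$D_t\cap Y=[f<t]$. Hence $p_t|_Y$ is the gauge of this open subset of $Y$, and so
\begin{equation}\label{E:trace}
p_t(y)<1\iff f(y)<t\qquad(y\in A\cap Y).
\end{equation}
For $x\in A$, define
$$
\phi_t(x):=p_t(x)+\frac{d(x)}{t},\qquad F(x):=\inf\{t>0:\ \phi_t(x)<1\}.
$$
Each $\phi_t$ is continuous and convex, and both its summands are nonincreasing
in $t$. If $s>h^+(x)$, then $x$ is an interior point of $D_s$, so
$\lim_{t\to\infty}\phi_t(x)\le p_s(x)<1$. Thus $F$ is finite. By
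\eqref{E:trace}, $F=f^+$ on $A\cap Y$.

We claim that, for $x\in A$ and $0<s<t$,
\begin{equation}\label{E:strict}
\phi_s(x)\le1\ \Longrightarrow\ \phi_t(x)<1.
\end{equation}
If $x\notin Y$, then $d(x)>0$, and so $\phi_t(x)<\phi_s(x)$. If $x\in Y$, then
$p_s(x)\le1$ and \eqref{E:trace} give $f(\lambda x)<s$ for all $0<\lambda<1$.
By continuity $f(x)\le s<t$, so $\phi_t(x)=p_t(x)<1$. This proves the claim.

For $\alpha\ge0$, the definition of $F$, monotonicity in $t$, and
\eqref{E:strict} give
$$
[F<\alpha]=\bigcup_{0<t<\alpha}[\phi_t<1],\qquad
[F\le\alpha]=\bigcap_{t>\alpha}[\phi_t<1]=\bigcap_{t>\alpha}[\phi_t\le1].
$$
The first set is open, and the second is convex and closed in $A$. As $F\ge0$,
it follows that $F$ is continuous and quasiconvex.
\end{proof}

\begin{theorem}\label{T:CQ}
Suppose that $A\cap Y=d^{-1}(0)$ for a continuous convex
$d\colon A\to[0,\infty)$. Then $(CE)$ implies $(QE)$. In addition, the extension
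$F$ of a given $f$ can be chosen with $F>\inf f$ on $A\setminus Y$.
\end{theorem}

\begin{proof}
Let $f$ be continuous and quasiconvex on $A\cap Y$. Put $c:=\inf e^f\ge0$ and
$g:=e^f-c$, so that $\inf g=0$. For $n\in\N$, the function
$\min\{g,\,2g-1/n\}$ takes a negative value. It is continuous and quasiconvex,
being a continuous increasing function of $f$. By Lemma~\ref{L:main}, its
positive part has a continuous quasiconvex extension $G_n\colon A\to[0,\infty)$.
On $A\cap Y$ we have $G_n\le g$, with equality wherever $g\ge1/n$. By
Observation~\ref{O:sup},
$$
G:=\max\Bigl\{d,\ G_1,\ \sup_{n\in\N}\min\{G_{n+1},1/n\}\Bigr\}
$$
is continuous and quasiconvex on $A$.

Let $y\in A\cap Y$; then $0\le G(y)\le g(y)$. If $g(y)\ge1$, then $G_1(y)=g(y)$.
If $1/(n+1)\le g(y)<1/n$, then $\min\{G_{n+1}(y),1/n\}=g(y)$. Hence $G$ extends
$g$. Thus $G+c=e^f$ on $A\cap Y$, while $G+c\ge d+c>c\ge0$ on $A\setminus Y$.
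The function $F:=\log(G+c)$ has all the required properties.
\end{proof}

\section{An application}\label{S:appl}

The last assertion of Theorem~\ref{T:CQ} shows that $F$ has the same infimum and
the same (possibly empty) set of minimizers as $f$. As in
\cite[Proposition~5.1]{DV}, this comes from taking a maximum with a function
that vanishes exactly on $A\cap Y$. For normed spaces we recover the following
result of \cite{DV}.

\begin{corollary}
If $X$ is normed and $Y$ is closed, then $(CE)$ and $(QE)$ are equivalent. If in
addition $X/Y$ is separable, then every continuous quasiconvex function on $Y$
has a continuous quasiconvex extension to $X$ with the same minimizers.
\end{corollary}

\begin{proof}
Apply Theorems~\ref{T:QC} and~\ref{T:CQ} with $d=\operatorname{dist}(\cdot,Y)$.
For the second assertion, recall that $(CE)$ holds for $A=X$ whenever $Y$ is a
closed subspace of a normed space $X$ with $X/Y$ separable
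(\cite[Theorem~4.5]{VZ}; for Banach spaces, \cite[Corollary~4.10]{BMV}).
\end{proof}

\end{document}
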